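\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Contact Forms, Einstein Metrics, and Twistor Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\maketitle

\begin{abstract}
LeBrun proved that a Fano contact manifold $Z$ with a K\"ahler-Einstein
metric is the twistor space of a quaternion-K\"ahler manifold, and that
its contact structure is unique unless $Z$ is a projective space. We give
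a short proof of both results by tensor calculus on $Z$ itself. One
integration by parts shows that the covariant derivative of the contact
form is skew. If the length of the form is not constant, the metric is
Fubini-Study. If it is constant, the orthogonal complement of the contact
distribution is tangent to round 2-spheres, and these are the twistor
fibers.
\end{abstract}

\section{Introduction}

How can one recognize the complex manifolds that encode a Riemannian
metric of special holonomy? We consider this question for the holonomy
group $Sp(n)Sp(1)\subset SO(4n)$.

\begin{defn}\label{qk}
A Riemannian $4n$-manifold $(M,g)$ is {\em quaternion-K\"ahler} if it is
equipped with a parallel rank-3 sub-bundle $Q\subset\End TM$, each fiber
of which is spanned by two anti-commuting orthogonal complex structures
and their product. When $n=1$, we orient $M$ so that $Q=\Lambda^-$, and
also require $g$ to be Einstein and self-dual. We call $M$ {\em positive}
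if it is compact with positive scalar curvature.
\end{defn}

For $n\geq 2$, the existence of $Q$ is equivalent to the holonomy lying
in $Sp(n)Sp(1)$. The complex structures contained in $Q$ form a 2-sphere
bundle over $M$, the {\em twistor space}. Salamon \cite{sal} and
B\'erard-Bergery showed that in the positive case this is a Fano manifold
with a complex contact structure and a K\"ahler-Einstein metric. LeBrun
\cite{leb} proved the converse, together with a uniqueness theorem:

\begin{main}[LeBrun]\label{A}
A Fano contact manifold $(Z,D)$ is the twistor space of a positive
quaternion-K\"ahler manifold iff $Z$ carries a K\"ahler-Einstein metric.
\end{main}

\begin{main}[LeBrun]\label{B}
A K\"ahler-Einstein Fano manifold of dimension $2n+1$ with two different
complex contact structures is biholomorphic to $\CP_{2n+1}$.
\end{main}

The original proof builds Calabi's Ricci-flat cone over $Z$, and shows
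that it is hyper-K\"ahler by means of a Hermitian-Einstein metric on a
jet bundle. It then analyzes the reducible case, and descends to $M$
using Swann's theory of hyper-K\"ahler potentials \cite{swann}. A second
approach, due to Kirchberg, Moroianu and Semmelmann \cite{ks,ms,mor},
passes through Killing spinors and a 3-Sasakian structure on a circle
bundle over $Z$. Both theorems also follow from the classification of
Fano contact manifolds given in the recent preprints \cite{oai,hlw,fu},
a far stronger result that rests on the geometry of families of rational
curves.

Our purpose is to give a simpler proof, which needs no cone, circle
bundle, jets or spinors, and quotes no quotient or inverse twistor
construction. It starts from the Ricci identity (\ref{key}) for the
contact form $\theta$, which determines all the derivatives of
$\nabla\theta$. When $|\theta|$ varies, a convexity argument shows that
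the holomorphic sectional curvature is constant. When $|\theta|$ is
constant, we write down $M$, $g$ and $Q$ directly.

The ``only if'' half of Theorem \ref{A} is the theorem of Salamon and
B\'erard-Bergery, which we quote, as does \cite{leb}. Otherwise we use
only classical facts, stated where they occur: the simple connectivity
of Fano manifolds, the classification of complex space forms, Reeb
stability, O'Neill's formulas and, for $n=1$, the Atiyah-Hitchin-Singer
integrability criterion.

\bigskip
\noindent{\bf Notation.} Manifolds are connected and $n\geq1$. The real
tangent bundle $TZ$ is made into a complex vector bundle by the complex
structure $J$, and $K$ is the canonical line bundle. Our sign convention
for curvature is $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$.

\section{Contact Manifolds and Twistor Spaces}

\begin{defn}
Let $Z$ be a complex $(2n+1)$-manifold, let $D\subset TZ$ be a
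holomorphic sub-bundle of corank 1, and let
$\theta\in\Gamma(Z,\Omega^1(L))$ be the projection onto $L=TZ/D$. Then
$D$ is a {\em complex contact structure} if $d\theta|_D$ is everywhere
non-degenerate. If also $Z$ is compact and $c_1(Z)>0$, then $(Z,D)$ is a
{\em Fano contact manifold}.
\end{defn}

For any holomorphic 1-form $\theta$ with values in a line bundle $L$,
the expression $\theta\wedge(d\theta)^n$, computed in local
trivializations, is a well-defined section of $K\otimes L^{n+1}$. The
contact condition says that it has no zeroes. We then call $\theta$ a
{\em contact form}, and we have $L^{n+1}\cong K^{-1}$.

Now let $(M,g)$ carry a parallel bundle $Q$ as in Definition \ref{qk},
and put
\[ S(Q)=\{q\in Q : q^2=-1\}. \]
The Levi-Civita connection splits $T_qS(Q)$ into a horizontal space,
identified with a tangent space of $M$, and the vertical space
$q^\perp\subset Q$. We give $S(Q)$ the almost complex structure which is
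$q$ on the former and $p\mapsto qp$ on the latter. The {\em twistor
space} is $S(Q)$, with this structure and its horizontal distribution.
We recall the following from \cite{sal} and \cite[Chapters 13, 14]{bes}.

\begin{thm}[Salamon/B\'erard-Bergery]\label{sbb}
The twistor space of a positive quaternion-K\"ahler manifold is a Fano
contact manifold, and admits a K\"ahler-Einstein metric.
\end{thm}

\begin{xpl}\label{proj}
The twistor space of $\HP_n$ is $\CP_{2n+1}$. Any contact structure on
$\CP_{2n+1}$ has $L=\mathcal O(2)$, so by the Euler sequence it is
defined by $\sum a_{jk}z_j\,dz_k$ for some skew matrix $(a_{jk})$. This
matrix is invertible because the form has no zeroes, and all invertible
skew matrices are congruent. Thus $(\CP_{2n+1},D)$ is isomorphic to the
twistor space of $\HP_n$ for {\em every} contact structure $D$.
\end{xpl}

\section{Contact Forms and Einstein Metrics}

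Let $(Z,h)$ be a K\"ahler-Einstein Fano manifold of complex dimension
$2n+1$, scaled so that $\Ric=4(n+1)h$. Like every compact K\"ahler
manifold of positive Ricci curvature, $Z$ is simply connected
\cite{kob}. Let $L$ be a holomorphic line bundle with
$L^{n+1}\cong K^{-1}$, and give it the induced metric and connection.
Let $\theta$ be any holomorphic section of $\Omega^1(L)$; we do not yet
assume that it is a contact form.

Components refer to a unit vector of $L$ and a frame
$e_j=\frac12(E_j-iJE_j)$, $0\leq j\leq 2n$, where the vectors $E_j,JE_j$
are orthonormal. Repeated indices are summed, whether barred or not.
Write $R(e_j,\bar e_l)e_k=R_{j\bar lk}{}^pe_p$. These components are
symmetric in $j,k$, and the Einstein condition reads
\[ R_{j\bar jk}{}^p=2(n+1)\delta_{kp},\qquad
   R_{j\bar lp}{}^p=2(n+1)\delta_{jl}. \]
In particular $[\nabla_j,\nabla_{\bar l}]=2\delta_{jl}$ on $L$. Let $R^0$
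be the parallel algebraic curvature tensor of constant holomorphic
sectional curvature 4, and put $W=R-R^0$:
\[ W_{j\bar lk}{}^p=R_{j\bar lk}{}^p-\delta_{jl}\delta_{kp}
   -\delta_{kl}\delta_{jp}. \]
Then $W$ has the symmetries of a K\"ahler curvature tensor, satisfies
the second Bianchi identity, and is trace-free: $W_{j\bar jk}{}^p=0$.

\begin{prop}\label{skew}
The tensor $\omega_{jk}=\nabla_j\theta_k$ is skew, and
\begin{equation}\label{dom}
\nabla_l\omega_{jk}=0,\qquad
\nabla_{\bar l}\omega_{jk}=\delta_{kl}\theta_j-\delta_{jl}\theta_k .
\end{equation}
\end{prop}

\begin{proof}
Since $\nabla_{\bar l}\theta_k=0$, the Ricci identity gives
\begin{equation}\label{key}
\nabla_{\bar l}\nabla_j\theta_k
=R_{j\bar lk}{}^p\theta_p-2\delta_{jl}\theta_k
=W_{j\bar lk}{}^p\theta_p+(\delta_{kl}\theta_j-\delta_{jl}\theta_k).
\end{equation}
On the right, the first term is symmetric in $j,k$ and the second is
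skew. The symmetric part $\sigma$ of $\omega$ therefore satisfies
$\nabla_{\bar j}\sigma_{jk}=W_{j\bar jk}{}^p\theta_p=0$, and so
\[ \int_Z\sigma_{jk}\bar\sigma_{jk}
 =\int_Z\sigma_{jk}\overline{\nabla_j\theta_k}
 =-\int_Z(\nabla_{\bar j}\sigma_{jk})\bar\theta_k=0 . \]
Thus $\omega$ is skew, and the skew part of (\ref{key}) is the second
equation in (\ref{dom}). Finally, all curvatures have type $(1,1)$, so
$\nabla_l\nabla_j\theta_k$ is symmetric in $l,j$. Being also skew in
$j,k$, it vanishes.
\end{proof}

We apply this to the function $u=|\theta|^2=\theta_q\bar\theta_q$, whose
covariant derivatives we denote by subscripts. The product rule and
(\ref{dom}) give
\begin{equation}\label{du}
u_j=\omega_{jq}\bar\theta_q,\qquad u_{jk}=0,\qquad
u_{j\bar l}=\omega_{jq}\bar\omega_{lq}+\theta_j\bar\theta_l-u\delta_{jl},
\end{equation}
and then, because $\omega$ is skew,
\begin{equation}\label{tanno}
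\nabla_ku_{j\bar l}
=\omega_{jq}(\delta_{qk}\bar\theta_l-\delta_{lk}\bar\theta_q)
 +\omega_{kj}\bar\theta_l-\delta_{jl}u_k
=-\delta_{kl}u_j-\delta_{jl}u_k .
\end{equation}

\begin{prop}\label{varies}
If $|\theta|$ is not constant, then $Z\cong\CP_{2n+1}$.
\end{prop}

\begin{proof}
Put $\xi=\frac12\operatorname{grad}u=u_{\bar p}e_p+u_p\bar e_p$. Since
$u_{jk}=0$, this field is real-holomorphic, and so is non-zero on a dense
set. For the same reason, the Ricci identity reads
$\nabla_ku_{j\bar l}=-R_{k\bar lj}{}^pu_p$. Comparing with
(\ref{tanno}), we get $W_{k\bar lj}{}^pu_p=0$. Regard $W$ as a 2-form
with values in $\End TZ$. By the curvature symmetries, we have shown that
\begin{equation}\label{null}
W(\xi,\cdot)=W(J\xi,\cdot)=0 .
\end{equation}

Let endomorphisms $P$ act on such 2-forms by
$(P\cdot W)(A,B)=W(PA,B)+W(A,PB)$. The endomorphism $H=\nabla\xi$ is
symmetric, so its action is self-adjoint. The second Bianchi identity
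and the derivative of (\ref{null}) give
\[ (\nabla_\xi W)(A,B)=(\nabla_AW)(\xi,B)+(\nabla_BW)(A,\xi)
   =-(H\cdot W)(A,B). \]
Now $He_j=u_{j\bar p}e_p$, so (\ref{tanno}) and its conjugate yield
\[ (\nabla_\xi H)e_j=-2|\xi|^2e_j-2u_j\,u_{\bar p}e_p . \]
The last term is a multiple of $\xi-iJ\xi$, and hence
$(\nabla_\xi H)\cdot W=-4|\xi|^2W$ by (\ref{null}). Therefore
$\nabla_\xi(\nabla_\xi W)=H\cdot(H\cdot W)+4|\xi|^2W$, and
\[ \xi\bigl(\xi|W|^2\bigr)=4|H\cdot W|^2+8|\xi|^2|W|^2 . \]
Along any integral curve of $\xi$, then, $|W|^2$ is a bounded convex
function on $\mathbb R$. It is thus constant, and the right-hand side
vanishes. So $W=0$ wherever $\xi\neq0$, and hence everywhere. But a
complete simply connected K\"ahler manifold of constant positive
holomorphic sectional curvature is a complex projective space
\cite[Chapter IX, \S7]{kn}.
\end{proof}

When the length is constant, (\ref{du}) becomes an algebraic condition.

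\begin{prop}\label{unit}
Suppose that $|\theta|\equiv1$, and put $D=\ker\theta$ and $V=D^\perp$.
Then $\omega(V,\cdot)=0$, and the matrix of $\omega|_D$ is unitary. In
particular, $\theta$ is a contact form.
\end{prop}

\begin{proof}
At a given point, choose the frame so that $\theta_k=\delta_{k0}$. Then
(\ref{du}) says that $\omega_{j0}=0$ for all $j$, and that
$\omega_{jq}\bar\omega_{lq}=\delta_{jl}$ for $j,l\geq1$. Hence
$d\theta|_D=2\omega|_D$ is non-degenerate.
\end{proof}

A skew unitary matrix defines a quaternionic structure. This is the
source of the bundle $Q$ in the next result.

\begin{thm}\label{constant}
If $|\theta|\equiv1$, then $(Z,\ker\theta)$ is the twistor space of a
compact quaternion-K\"ahler manifold of scalar curvature $16n(n+2)$.
\end{thm}

\begin{proof}
Call $V$ vertical and $D$ horizontal, and note that $\theta:V\to L$ is a
complex-linear isometry. For $U\in V_z$, define a skew endomorphism $I_U$
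of $D_z$ by
\[ h(I_UX,Y)=\operatorname{Re}\langle\omega(X,Y),\theta(U)\rangle . \]
Because $\omega$ is complex-bilinear, and is unitary on $D$, we have
\begin{equation}\label{quat}
I_{JU}=JI_U=-I_UJ,\qquad I_U^2=-|U|^2 .
\end{equation}
If $X,Y$ are horizontal fields, differentiating $\theta(Y)=0$ gives
$\theta(\nabla_XY)=-\omega(X,Y)$. For a vertical field $U$ it follows that
$h(\nabla_XU,Y)=-h(U,\nabla_XY)=h(I_UX,Y)$. In other words, the
horizontal part of $\nabla_XU$ is
\begin{equation}\label{oneill}
(\nabla_XU)^D=I_UX .
\end{equation}

\medskip\noindent{\em The fibration.}
By Proposition \ref{unit}, $\theta$ is parallel in vertical directions,
and hence so are $D$ and $V$. Thus $V$ is integrable with totally
geodesic leaves, and $\theta$ identifies the tangent bundle of a leaf
with $L$ as a bundle with connection. On a surface of Gauss curvature
$\kappa$ one has $R(e_0,\bar e_0)e_0=\frac\kappa2e_0$, so the leaves have
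$\kappa=4$. They are oriented, and complete because $Z$ is compact, so
they are round spheres of radius $\frac12$. By Reeb stability
\cite[\S2.3]{mm}, a compact simply connected leaf has arbitrarily small
neighborhoods foliated as a product. The leaves are therefore the fibers
of a smooth bundle $\wp:Z\to M$ over a compact $4n$-manifold. Define a
smooth map $\Psi:Z\to\End TM$ by
\[ \Psi(z)=\wp_*\circ J\circ(\wp_*|_{D_z})^{-1}. \]
We shall show that $\Psi$ is the desired isomorphism onto a twistor
space.

\medskip\noindent{\em Vertical directions.}
Let $X$ be the horizontal lift of a vector field on $M$. For a vertical
field $U$, the bracket $[U,X]$ is vertical and $\nabla_UX$ is
horizontal, so (\ref{oneill}) gives $\nabla_UX=I_UX$.

Now fix $z\in Z$, put $x=\wp(z)$, and identify $T_xM$ with $D_z$. Let
$\gamma$ be the geodesic with unit initial velocity $U\in V_z$, and
trivialize $D$ along $\gamma$ by parallel transport. The section
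$\theta(\dot\gamma)$ is parallel, and by (\ref{dom}) every covariant
derivative $\nabla_A\omega$ vanishes on $D\times D$. So $I_{\dot\gamma}$,
like $J$, is constant in this trivialization, and
\[ X(\gamma(t))=e^{tI_U}X(z). \]
As $I_U$ is skew, $|X|$ is constant on each fiber. Hence $\wp$ is a
Riemannian submersion for a unique metric $g$ on $M$. Moreover,
(\ref{quat}) gives
\begin{equation}\label{circle}
\Psi(\gamma(t))=e^{-tI_U}Je^{tI_U}=(\cos2t)\,J+(\sin2t)\,I_{JU}.
\end{equation}
Let $Q_x$ be the span of $\Psi(\wp^{-1}(x))$. By (\ref{circle}) and
(\ref{quat}), it has the quaternionic basis $J,I_U,JI_U$. Furthermore,
(\ref{circle}) is the expression in polar coordinates of a homothety
from the fiber, a sphere of radius $\frac12$, onto the unit sphere
$S(Q_x)$. Letting $z$ and $U$ depend smoothly on $x$, we see that $Q$ is
a smooth bundle, and $\Psi:Z\to S(Q)$ is then a diffeomorphism. Finally,
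$d\Psi(U)=2JI_U$, so
\begin{equation}\label{vert}
d\Psi(JU)=\Psi(z)\,d\Psi(U).
\end{equation}

\medskip\noindent{\em Horizontal directions.}
Along a horizontal curve of a Riemannian submersion, $\wp_*$ carries the
projected connection on $D$ to the Levi-Civita connection of the base.
Since $J$ is parallel and preserves $D$ and $V$, its restriction to $D$
is parallel for the projected connection. Thus $\Psi$ sends horizontal
curves to parallel fields of endomorphisms. Every path in $M$ lifts
horizontally through every point of its initial fiber, because $Z$ is
compact. It follows that $Q$ is parallel, and that $d\Psi$ maps $D$ onto
the horizontal distribution of $S(Q)$. On $D$, the map $d\Psi$ is
complex-linear by the definition of $\Psi$, and on $V$ it is
complex-linear by (\ref{vert}). So $\Psi$ identifies $(Z,D)$ with the
twistor space of $(M,g,Q)$.

\medskip\noindent{\em Curvature.}
Let $X$ be horizontal and let $U$ be a unit vertical field. O'Neill's
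formula for a submersion with totally geodesic fibers \cite[9.36]{bes}
reads
\[ \Ric_g(\wp_*X,\wp_*X)
 =\Ric_h(X,X)+2|(\nabla_XU)^D|^2+2|(\nabla_XJU)^D|^2 . \]
By (\ref{quat}) and (\ref{oneill}), this equals $4(n+2)|X|^2$. So $g$ is
Einstein, with scalar curvature $16n(n+2)$. When $n=1$ we must also check
self-duality. By \cite[Theorem 4.1]{ahs}, this is equivalent to the
integrability of the almost complex structure on $S(\Lambda^-)=S(Q)$,
which we have just identified with that of $Z$.
\end{proof}

The two main theorems now follow.

\setcounter{main}{0}
\begin{main}
A Fano contact manifold $(Z,D)$ is the twistor space of a positive
quaternion-K\"ahler manifold iff $Z$ carries a K\"ahler-Einstein metric.
\end{main}

\begin{proof}
Suppose that $Z$ has a K\"ahler-Einstein metric. Its Einstein constant is
positive because $c_1(Z)>0$, so the results above apply to the contact
form $\theta:TZ\to TZ/D$. If $|\theta|$ is constant, rescale $\theta$ and
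use Theorem \ref{constant}. If not, then $(Z,D)$ is the twistor space of
$\HP_n$, by Proposition \ref{varies} and Example \ref{proj}. The converse
is Theorem \ref{sbb}.
\end{proof}

\begin{main}
A K\"ahler-Einstein Fano manifold of dimension $2n+1$ with two different
complex contact structures is biholomorphic to $\CP_{2n+1}$.
\end{main}

\begin{proof}
The manifold $Z$ is simply connected, so its Picard group has no torsion,
and $K^{-1}$ has only one $(n+1)$-st root $L$. The two contact forms are
thus independent elements of the same space $\Gamma(Z,\Omega^1(L))$. As
this space has dimension at least 2, the homogeneous polynomial
\[ \theta\longmapsto\theta\wedge(d\theta)^n
   \in\Gamma(Z,K\otimes L^{n+1})\cong\mathbb C \]
vanishes at some $\theta\neq0$. By Proposition \ref{unit}, this $\theta$
cannot have constant length. Now apply Proposition \ref{varies}.
\end{proof}

\begin{rmk}
The use of a Bochner argument, and the separate treatment of projective
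space, both go back to \cite{leb}. Indeed, $\theta$ and $\omega$ are, up
to constants, the components of LeBrun's symplectic form on the cone, and
Proposition \ref{skew} is the counterpart on $Z$ of his theorem that this
form is parallel. A spinorial counterpart is due to Kirchberg and
Semmelmann \cite{ks}. For singular cones, see Odaka \cite{od}.
\end{rmk}

\begin{rmk}
Equation (\ref{tanno}), with $u_{jk}=0$, is a form of Tanno's equation,
so Proposition \ref{varies} could also be deduced from his
characterization of projective space \cite{tan}. The convexity argument
makes this unnecessary. The nullity condition (\ref{null}) is familiar in
c-projective geometry; cf.\ \cite{cmr}. For $b_2(Z)=1$, Kebekus
\cite{keb} proved Theorem \ref{B} without the Einstein hypothesis, by
studying contact lines.
\end{rmk}

\begin{rmk}
Endomorphisms satisfying (\ref{quat}) are the subject of Ishihara and
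Konishi's theory of complex almost contact structures \cite{ik}. The
principle that a totally geodesic Riemannian foliation with complex
leaves should lead to a twistor fibration appears in work of Nagy
\cite{nagy}. In our setting, (\ref{circle}) exhibits the identification
explicitly.
\end{rmk}

\end{document}
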